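\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\DeclareMathOperator{\proj}{proj}
\newcommand{\tcc}{\tau_{\mathrm{cc}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\omin}{\mathbin{\widehat\otimes_{\min}}}
\newcommand{\oproj}{\mathbin{\widehat\otimes_{\proj}}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-rank characterizations of the $p$-OAP]{A short proof of the finite-rank characterizations of the $p$-Operator Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'avez-Dom\'inguez, Dimant and Galicer characterized the $p$-Operator Approximation Property by three density conditions on finite-rank mappings. One of them says that every operator $p$-compact mapping into the space is a $\cb$-norm limit of finite-rank ones. We give a short proof of their theorem for all $1\le p\le\infty$. It rests on the observation that an injective mapping does not change the closed span of the slices of a tensor. Apart from basic properties of vector-valued Schatten classes, the only tool is the Hahn--Banach theorem in $\Sc_p$.
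\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite{Gr} showed that the approximation property of a Banach space $X$ can be read off from the compact operators into $X$: it holds exactly when all of them are norm limits of finite-rank operators. Sinha and Karn \cite{SK} later replaced compact sets by the smaller family of $p$-compact sets, and so obtained the weaker $p$-approximation property. Its description in terms of density of finite-rank operators was developed in \cite{SK,DOPS,CK}.

For operator spaces, the basic notion is the operator approximation property of Effros and Ruan \cite{ER90}. Kraus \cite{Kr} related it to slice maps, and Webster \cite[Thm. 4.4]{We} proved the analogue of Grothendieck's theorem. Ch\'avez-Dom\'inguez, Dimant and Galicer joined the two lines of work. They developed operator $p$-compactness in \cite{CDG19,CDGrev} and introduced the $p$-Operator Approximation Property ($p$-OAP) in \cite{CDG}. Their central result \cite[Thm. 3.8]{CDG} is that the $p$-OAP is equivalent to each of three density conditions, stated in three different topologies. This note gives a simpler proof of that result (Theorem \ref{thm-main}).

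The difficulty is to return from a density condition to the $p$-OAP. The hypothesis supplies finite-rank mappings defined on an auxiliary space $W$, whereas the conclusion asks for mappings defined on the given space $V$. In \cite{CDG}, the auxiliary spaces come from a three-term factorization theorem for operator $p$-compact mappings \cite[Thm. 3.15]{CDGrev}. The return to $V$ is made by identifying the dual of $W'$ under the topology of uniform convergence on completely compact matrix sets. That step uses the Banach--Dieudonn\'e theorem and the agreement of four topologies on bounded nets. The latter is derived from the monotonicity of operator $p$-compactness in $p$ and the operator $p$-compactness of finite-dimensional matrix balls \cite[Lem. 3.6 and Prop. 3.7]{CDG}.

We use none of these results, and work with tensors instead of mappings. The tensors that can be approximated by finite-rank images of $x\in\Sc_p\omin W$ are determined by the closed span of the slices of $x$. This subspace of $\Sc_p$ stays the same when an injective mapping is applied to $x$ (Lemma \ref{lem-slices}). It therefore suffices to lift an element of $\Sc_p[V]$ along a suitable injective mapping, and we write such liftings down as geometric series (Lemma \ref{lem-lifting}). The two nontrivial implications then follow from one argument. In a last section, which the main theorem does not need, we also condense the proof of the transference theorem of \cite{CDG} (Theorem \ref{thm-transfer}).

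Several ingredients are borrowed. Testing on an injective compact mapping is the classical strategy \cite[Thm. 1.e.4]{LT}, and we obtain injectivity by dividing by a kernel, as in \cite{CDG}. Lemma \ref{lem-slices}(a) is the familiar starting point of slice map arguments; see \cite{Kr}, \cite[Thm. 11.3.1]{ER} and \cite[Thm. 4.1]{CDG}. Lemma \ref{lem-lifting} is an elementary substitute for the factorization theorems of \cite{CK,CDGrev}, and it shares with \cite{CDGrev} the use of Pisier's formula for the norm of $\Sc_p[V]$.

\section{Notation and preliminaries}

We follow the notation of \cite{CDG} and refer to \cite{ER} for general background. Throughout, $1\le p\le\infty$, and $V$ and $W$ are complete operator spaces. We write $V'$ for the dual of $V$, and $\F(W,V)$ for the finite-rank mappings in $\CB(W,V)$. The Schatten classes are denoted by $\Sc_p$, where $\Sc_\infty$ is the space of compact operators on $\ell_2$. Pisier's vector-valued classes $\Sc_p[V]$ interpolate between $\Sc_\infty\omin V$ and $\Sc_1\oproj V$.

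Elements of $\Sc_p[W]$ and of $\Sc_p\omin W$ are regarded as infinite matrices $x=(x_{ij})$ over $W$. A finite matrix is placed in the upper left corner unless we say otherwise. For $T\in\CB(W,V)$ we abbreviate
\[
Tx=(Id\otimes T)(x)=(Tx_{ij}).
\]
In particular, each $f\in W'$ gives a \emph{slice} $fx\in\Sc_p$.

We need the following standard facts from \cite[Ch. 1]{Pi}; see in particular Corollaries 1.2 and 1.3 and Theorem 1.5 there.
\begin{enumerate}
\item[(P1)] Finite matrices are dense in $\Sc_p[W]$, and $\n{Tx}_{\Sc_p[V]}\le\n{T}_{\cb}\n{x}_{\Sc_p[W]}$.
\item[(P2)] Moving a matrix to a diagonal block $I\times I$, with $I\subseteq\N$, does not change its norm in $\Sc_p[V]$. Extracting such a block is a complete contraction on $\Sc_p$. In particular, a block-diagonal matrix $\bigoplus_k y_k$ belongs to $\Sc_p[V]$ whenever $\sum_k\n{y_k}_{\Sc_p[V]}<\infty$.
\item[(P3)] For $v\in M_n(V)$,
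\[
\n{v}_{\Sc_p[V]}=\inf\big\{\n{a}_{\Sc_{2p}}\n{u}_{M_n(V)}\n{b}_{\Sc_{2p}}\;:\;v=aub,\ a,b\in M_n\big\}.
\]
\end{enumerate}

The definitions below presuppose the contractive inclusion $\Sc_p[V]\subseteq\Sc_p\omin V$. To see it, take a complete contraction $\sigma:V\to M_m$. Then $Id\otimes\sigma:\Sc_p[V]\to M_m(\Sc_p)$ is contractive for $p=1,\infty$, hence for all $p$ by interpolation. Now take the supremum over $\sigma$.

\subsection{Operator $p$-compactness}
A \emph{matrix set} over $W$ is a sequence $\mathbf K=(K_n)$ with $K_n\subseteq M_n(W)$. Inclusions, images and closures are taken level by level, and $\mathbf B_W$ is the sequence of closed unit balls. For $T\in\CB(W,V)$ put
\[
\n{T}_{\mathbf K}=\sup\{\n{T\xi}_{M_n(V)}\;:\;n\in\N,\ \xi\in K_n\}.
\]

Each $x\in\Sc_p\omin W$ defines a mapping $\Theta^x:\Sc_p'\to W$ by $\Theta^x\alpha=(\alpha\otimes Id)(x)$. We have $\n{\Theta^x}_{\cb}=\n{x}_{\min}$ and $\Theta^{Tx}=T\Theta^x$. Writing $\mathbf K_x$ for the closure of $\Theta^x(\mathbf B_{\Sc_p'})$, we get
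\begin{equation}\label{eq-seminorm}
\n{Tx}_{\min}=\n{T\Theta^x}_{\cb}=\n{T}_{\mathbf K_x}.
\end{equation}

A mapping $T\in\CB(W,V)$ is \emph{operator $p$-compact}, written $T\in\mathcal K_p^o(W,V)$, if $T(\mathbf B_W)\subseteq\Theta^v(\mathbf B_{\Sc_p'})$ for some $v\in\Sc_p[V]$.

A closed matrix set $\mathbf K$ contained in a multiple of $\mathbf B_W$ is \emph{completely compact} if for each $\varepsilon>0$ there is a finite-dimensional $F\subseteq W$ such that, for all $n$, every point of $K_n$ is within $\varepsilon$ of $M_n(F)$. Each $\mathbf K_x$ is completely compact. Indeed, choose a finite-dimensional $F$ and $x_0\in\Sc_p\otimes F$ with $\n{x-x_0}_{\min}<\varepsilon$. Then $\Theta^{x_0}$ takes values in $F$, and $\n{\Theta^x-\Theta^{x_0}}_{\cb}<\varepsilon$.

\section{The $p$-Operator Approximation Property}

Besides the $\cb$-norm topology, two topologies on $\CB(W,V)$ are involved. The topology $\tcc$ is given by the seminorms $\n{\cdot}_{\mathbf K}$ with $\mathbf K$ completely compact. The topology $\tau_p$ is given by the seminorms $T\mapsto\n{Tx}_{\min}$ with $x\in\Sc_p[W]$. By (P2), the seminorms of $x_1,\dots,x_m$ are all dominated by that of $x_1\oplus\dots\oplus x_m$, so $\tau_p$-approximation can be checked on one $x$ at a time.

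The space $V$ has the \emph{$p$-OAP} if $Id_V$ lies in the $\tau_p$-closure of $\F(V,V)$. In other words,
\begin{equation}\label{eq-OAP}
\inf_{R\in\F(V,V)}\n{Rv-v}_{\min}=0\qquad\text{for every }v\in\Sc_p[V].
\end{equation}

We begin by determining what the finite-rank images of a tensor can approximate. For $x\in\Sc_p\omin W$, let $E_x$ be the norm closure in $\Sc_p$ of the subspace $\{fx:f\in W'\}$.

\begin{lemma}\label{lem-slices}
Let $x\in\Sc_p\omin W$.
\begin{enumerate}[(a)]
\item The closure of $\{Tx:T\in\F(W,V)\}$ in $\Sc_p\omin V$ is $E_x\omin V$.
\item If $B\in\CB(W,V)$ is injective, then $E_{Bx}=E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ If $T=\sum_{k=1}^m f_k(\cdot)y_k$ with $f_k\in W'$ and $y_k\in V$, then $Tx=\sum_{k=1}^m f_kx\otimes y_k$. Such sums are dense in $E_x\omin V$, because $\n{s\otimes y}_{\min}=\n{s}\n{y}$.

$(b)$ For $\alpha\in\Sc_p'$ and $f\in W'$ we have $\alpha(fx)=f(\Theta^x\alpha)$, so $E_x^\perp=\ker\Theta^x$. Applying this to $Bx$ as well,
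\[
E_{Bx}^\perp=\ker (B\Theta^x)=\ker\Theta^x=E_x^\perp.
\]
By the Hahn--Banach theorem, closed subspaces with the same annihilator coincide.
\end{proof}

Next we construct the injective mappings to which this will be applied.

\begin{lemma}\label{lem-lifting}
Every $v\in\Sc_p[V]$ can be written as $v=Bx$, with $W$ an operator space and $B:W\to V$ injective, in each of the following two ways:
\begin{enumerate}[(a)]
\item with $B\in\mathcal K_\infty^o(W,V)$ and $x\in\Sc_p[W]$;
\item with $B\in\mathcal K_p^o(W,V)$ and $x\in\Sc_p\omin W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\n{v}_{\Sc_p[V]}<1$. Since finite matrices are dense, successive approximation gives
\[
v=\sum_{k\ge0}4^{-k}v_k,\qquad v_k\in M_{n_k}(V),\quad\n{v_k}_{\Sc_p[V]}<1.
\]
Put $q=\infty$ in case $(a)$ and $q=p$ in case $(b)$. Split $\N$ into consecutive intervals $I_k$ of length $n_k$. Let $e_k$ be the $n_k\times n_k$ matrix over $\Sc_q'$ whose entries are the coordinate functionals $s\mapsto s_{ij}$, $i,j\in I_k$. Thus, for $y\in\Sc_q[V]$, the matrix $\Theta^ye_k$ is the block of $y$ on $I_k\times I_k$. Under the isometry $\Sc_q\omin\Sc_q'\subseteq\CB(\Sc_q,\Sc_q)$, the tensor $e_k$ is the mapping that extracts this block. So $\n{e_k}_{\Sc_q\omin\Sc_q'}\le1$ by (P2). For $q=\infty$ this says that $\n{e_k}_{M_{n_k}(\Sc_\infty')}\le1$.

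In case $(a)$, use (P3) to write $v_k=a_ku_kb_k$ with $\n{a_k}_{\Sc_{2p}}$, $\n{u_k}_{M_{n_k}(V)}$ and $\n{b_k}_{\Sc_{2p}}$ at most $1$. By (P3) again, $\n{a_ke_kb_k}_{\Sc_p[\Sc_\infty']}\le1$, so we can set
\[
y=\bigoplus_k2^{-k}u_k\in\Sc_\infty[V],\qquad z=\sum_k2^{-k}a_ke_kb_k\in\Sc_p[\Sc_\infty'].
\]
In case $(b)$, set
\[
y=\bigoplus_k2^{-k}v_k\in\Sc_p[V],\qquad z=\sum_k2^{-k}e_k\in\Sc_p\omin\Sc_p'.
\]
In both cases $\Theta^yz=\sum_k4^{-k}v_k=v$.

Let $W=\Sc_q'/\ker\Theta^y$, with quotient mapping $Q$. Write $\Theta^y=BQ$ and put $x=Qz$. Then $B$ is injective, $Bx=v$, and $x$ lies in the required space. Finally, $\mathbf B_W\subseteq Q(2\mathbf B_{\Sc_q'})$ gives $B(\mathbf B_W)\subseteq\Theta^{2y}(\mathbf B_{\Sc_q'})$, so $B\in\mathcal K_q^o(W,V)$.
\end{proof}

We can now prove the characterization.

\begin{theorem}[{\cite[Thm. 3.8]{CDG}}]\label{thm-main}
For $1\le p\le\infty$ and an operator space $V$, the following conditions are equivalent:
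\begin{enumerate}[(i)]
\item $V$ has the $p$-OAP.
\item $\F(W,V)$ is $\tau_p$-dense in $\mathcal K_\infty^o(W,V)$ for all operator spaces $W$.
\item $\F(W,V)$ is $\n{\cdot}_{\cb}$-dense in $\mathcal K_p^o(W,V)$ for all operator spaces $W$.
\item $\F(W,V)$ is $\tcc$-dense in $\mathcal K_p^o(W,V)$ for all operator spaces $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: Let $T\in\CB(W,V)$ and $x\in\Sc_p[W]$. Then $Tx\in\Sc_p[V]$, so by \eqref{eq-OAP} we can make $\n{(RT-T)x}_{\min}$ arbitrarily small with $R\in\F(V,V)$.

$(i)\Rightarrow(iii)$: Suppose that $T(\mathbf B_W)\subseteq\Theta^v(\mathbf B_{\Sc_p'})$ with $v\in\Sc_p[V]$. By \eqref{eq-seminorm}, $\n{RT-T}_{\cb}\le\n{Rv-v}_{\min}$ for every $R\in\F(V,V)$. Now apply \eqref{eq-OAP}.

$(iii)\Rightarrow(iv)$: Each seminorm defining $\tcc$ is dominated by a multiple of $\n{\cdot}_{\cb}$.

$(ii)\Rightarrow(i)$ and $(iv)\Rightarrow(i)$: Let $v\in\Sc_p[V]$. Write $v=Bx$ as in Lemma \ref{lem-lifting}, using part $(a)$ if $(ii)$ holds and part $(b)$ if $(iv)$ holds. The seminorm $T\mapsto\n{Tx}_{\min}$ is $\tau_p$-continuous in the first case, and $\tcc$-continuous in the second by \eqref{eq-seminorm}. In either case, the hypothesis applied to $B$ shows that $v$ is a limit in $\Sc_p\omin V$ of tensors $Tx$ with $T\in\F(W,V)$. By Lemma \ref{lem-slices},
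\[
v\in E_x\omin V=E_v\omin V=\overline{\{Rv:R\in\F(V,V)\}},
\]
which is \eqref{eq-OAP}.
\end{proof}

The argument uses only part of $(iv)$. It is enough to approximate injective operator $p$-compact mappings defined on quotients $W$ of $\Sc_p'$, and only in the seminorms $T\mapsto\n{Tx}_{\min}$ with $x\in\Sc_p\omin W$. It does not settle the question, raised in \cite{CDG}, of whether $\tcc$ can always be replaced by $\tau_\infty$.

\section{Slice mappings and transference from $V'$ to $V$}

By Lemma \ref{lem-slices}(a), $V$ has the $p$-OAP exactly when
\begin{equation}\label{eq-slice}
v\in E_v\omin V\qquad\text{for every }v\in\Sc_p[V].
\end{equation}
Since $E_v$ is the smallest closed subspace containing the slices of $v$, this is the characterization by the $p$-slice mapping property \cite[Thm. 4.1]{CDG}.

We use \eqref{eq-slice} to pass from $V'$ to $V$. The duality strategy is that of \cite{CK,CDG}, but one estimate replaces the description of all $\tau_p$-continuous functionals. Two more facts are needed, where $1/p+1/p'=1$ and $X,Y$ are operator spaces.
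\begin{enumerate}
\item[(P4)] The projective norm of $t\in X\otimes Y$ is the infimum of $\n{(a_{ij})}_{\Sc_{p'}[X]}\n{(g_{ij})}_{\Sc_p[Y]}$ over the finite representations $t=\sum_{i,j}a_{ij}\otimes g_{ij}$ \cite[Prop. 1.15]{Pi}. In particular, when $X=Y'$, this product dominates $|\sum_{i,j}a_{ij}(g_{ij})|$.
\item[(P5)] Interchanging the inner and outer pairs of indices is an isometry of $\Sc_p[\Sc_p]$ \cite[Thm. 1.9]{Pi}.
\end{enumerate}

\begin{theorem}[{\cite[Thm. 5.6]{CDG}}]\label{thm-transfer}
Let $1<p\le\infty$, and assume that the natural mapping $\Sc_p'\oproj V'\to(\Sc_p\omin V)'$ is onto. Then the $p$-OAP passes from $V'$ to $V$.
\end{theorem}

\begin{proof}
Let $v\in\Sc_p[V]$ and $\omega\in\Sc_p'\oproj V'$ have norm less than $1$, and suppose that $\omega$ annihilates $E_v\otimes V$. By \eqref{eq-slice}, the surjectivity assumption and the Hahn--Banach theorem, it suffices to show that $\pair{\omega}{v}=0$. For $S\in\CB(V',V')$ put $\psi(S)=\pair{(Id\otimes S)\omega}{v}$.

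If $S=\xi(\cdot)f$ with $\xi\in V''$ and $f\in V'$, then $\psi(S)=\xi(\varphi)$, where $\varphi\in V'$ is given by $\varphi(y)=\pair{\omega}{fv\otimes y}$. This identity is immediate when $\omega$ is an elementary tensor, and it extends by linearity and continuity. Since $fv\in E_v$, we have $\varphi=0$. Hence $\psi$ vanishes on $\F(V',V')$.

By successive approximation and (P4), write $\omega=\sum_{k\ge0}4^{-k}\sum_{i,j}a^k_{ij}\otimes g^k_{ij}$, where $a^k$ and $g^k$ are finite matrices in the unit balls of $\Sc_{p'}[\Sc_p']$ and $\Sc_p[V']$. Let $g=\bigoplus_k2^{-k}g^k\in\Sc_p[V']$. Fix $S$ and $k$. The finite matrix $h=Sg^k$ over $V'$ defines $H:V\to\Sc_p$ by $Hy=(h_{ij}(y))$, and (P2) gives $\n{H}_{\cb}=\n{h}_{\min}\le2^k\n{Sg}_{\min}$. By (P4), (P5) and (P1),
\[
\Big|\sum_{i,j}a^k_{ij}(h_{ij}v)\Big|\le\n{(h_{ij}v)_{ij}}_{\Sc_p[\Sc_p]}=\n{Hv}_{\Sc_p[\Sc_p]}\le2^k\n{Sg}_{\min}.
\]
Multiplying by $4^{-k}$ and summing, we get $|\psi(S)|\le2\n{Sg}_{\min}$. Therefore, for every $R\in\F(V',V')$,
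\[
|\pair{\omega}{v}|=|\psi(Id_{V'}-R)|\le2\n{g-Rg}_{\min}.
\]
If $V'$ has the $p$-OAP, the right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
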